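\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\End}{End}

\title{A sharp threshold for the online matching game,\\ and linear forests with locally few endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In their work on linear arboricity, Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser introduced an online matching game that models why the Lov\'asz Local Lemma does not apply to P\'osa rotations. They asked whether the player wins this game once the ratio between the degrees on the two sides is a large constant. We prove that she does, and that the threshold for this ratio tends to $6+4\sqrt2$ as the degrees grow. We also overcome the difficulty that motivated the game: every $d$-regular graph has a partition into the minimum number of paths with only $\cO(\log d)$ endpoints in each neighbourhood. Both results rest on a local lemma for random processes in which the distribution of a step may depend on the entire past.
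\end{abstract}

\section{Introduction}

In 1973, Erd\H{o}s and Selfridge \cite{ES} turned the union bound into a strategy for a game. A player who keeps the expected number of bad events below one will avoid all of them, even against an opponent who reacts to her moves. Two years later, Erd\H{o}s and Lov\'asz \cite{EL} improved the union bound in another direction. Their Local Lemma allows any number of bad events, provided that each is unlikely and depends on few others.

Decomposition problems for sparse graphs often call for both improvements at once. The number of vertices may be arbitrarily large compared with the degrees, which rules out a union bound. At the same time, the options available in one part of the graph may be determined by choices made far away, which destroys independence.

A prominent example comes from the Linear Arboricity Conjecture of Akiyama, Exoo and Harary \cite{AEH}. A \emph{linear forest} is a graph whose components are paths, and the conjecture says that the edges of a graph of maximum degree $\Delta$ can be partitioned into $\lceil(\Delta+1)/2\rceil$ linear forests. Alon \cite{Alon} proved this asymptotically, and Lang and Postle \cite{LP} obtained the error term $\cO(\sqrt\Delta\log^4\Delta)$. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{CDGHMM} reached the error term $\cO(\log n)$ for $n$-vertex graphs by moving the endpoints of a linear forest to random positions with rotations. The dependence on $n$ appears because the positions that one endpoint can reach depend on the positions of all previous endpoints.

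Chen, Folz and Shan \cite{CFS} have since proved the conjecture for all sufficiently large $\Delta$. We do not settle the remaining degrees, nor do we give a new bound on linear arboricity. What we resolve are the two questions about adaptive choices raised in \cite[Section~4]{CDGHMM}.

\subsection{The online matching game}

A \emph{$(D,d)$-board} is a finite bipartite graph with parts $U=\{u_1,\dots,u_n\}$ and $W$, in which the vertices of $U$ have degree $D$ and those of $W$ have degree at most $d$. Fix $0<\theta<1$. The \emph{$\theta$-game} is played between a player and an adversary, who both know the board and the order of $U$. In round $i$, the adversary offers a set $A_i\subseteq N(u_i)$ of size $\lceil\theta D\rceil$, which may depend on all earlier moves. The player must match $u_i$ to a vertex of $A_i$ that is still unmatched. If there is no such vertex, she is \emph{stuck} and loses. She wins if she matches all of $U$.

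If the offers were announced in advance, Hall's theorem would let her win whenever $d\le\theta D$. For $\theta=1/2$, a degree ratio of $2$ would therefore be enough.

\begin{problem}[\cite{CDGHMM}]\label{prob:game}
Is there a constant $c$ such that the player wins the $\frac12$-game on every $(cd,d)$-board?
\end{problem}

We show that $c=1400$ works for all $d$. Our main result determines the asymptotically best constant for every $\theta$.

\begin{theorem}\label{thm:game}
Let $0<\theta<1$, $\rho=1-\sqrt{1-\theta}$ and $\eps>0$. The following hold for all sufficiently large $D$.
\begin{enumerate}[(a)]
\item If $d\le(\rho^2-\eps)D$, then the player wins the $\theta$-game on every $(D,d)$-board.
\item If $d\ge(\rho^2+\eps)D$, then the adversary wins the $\theta$-game on some $(D,d)$-board.
\end{enumerate}
\end{theorem}

There is no restriction on the size of the board. For $\theta=1/2$, the threshold for $D/d$ is $\rho^{-2}=6+4\sqrt2\approx11.66$.

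\subsection{Linear forests with locally few endpoints}

A spanning linear forest of a graph is \emph{minimum} if it has as few paths as possible. In a $d$-regular $n$-vertex graph, such a forest has at most $2n/(d+1)$ paths \cite{CDGHMM}. Liu and Gao \cite{LG} recently improved this to $n/(d+1)$, as conjectured by Magnant and Martin \cite{MM}. Hence an average neighbourhood contains fewer than two endpoints.

The authors of \cite{CDGHMM} wanted a bound that holds in every neighbourhood. They explained that they could not ensure a bound of $(\log d)^{\cO(1)}$ even in bipartite graphs, and proposed Problem~\ref{prob:game} as a model of the difficulty. We obtain such a bound for all regular graphs, without using any additional paths. An isolated vertex of a forest counts as two endpoints, and logarithms are natural.

\begin{theorem}\label{thm:forest}
For $d\ge2$, every $d$-regular graph has a minimum linear forest with at most $120\log d+85$ endpoints in the neighbourhood of each vertex.
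\end{theorem}

By \cite{LG}, this forest also satisfies the Magnant--Martin bound.

\subsection{Proof techniques}

As in the Erd\H{o}s--Selfridge argument, we give each bad event a potential that does not increase in expectation. We then combine the potentials by evaluating the alternating independence polynomial of a dependency graph at them. This leads to the following principle, which is Lemma~\ref{lem:local}.
\begin{quote}
The conclusion of the Local Lemma holds if every outcome of every step changes only a set of pairwise adjacent potentials. The distribution of the step does not need to be local.
\end{quote}
The polynomial and its role in the Local Lemma are due to Shearer \cite{Shearer}, and our continuity argument follows Scott and Sokal \cite{SS}. The closest earlier work that we know is by Harvey, Srivastava and Vondr\'ak \cite{HSV}, who used this polynomial to round independent variables one at a time. We use the fact that such an argument needs only a bound on the expected change of each potential. Pegden \cite{Pegden} applied a different extension of the Local Lemma to games.

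In the game, the player weights each available vertex by the inverse of a prescribed survival probability. Such weights are familiar from online matching and edge colouring; see, for example, \cite{BSVW}. The adversary, in turn, fills most of each offer with vertices that are already matched. This forces a higher density of matched vertices in a new part of the board, and he repeats the procedure. The two strategies give the same threshold.

For Theorem~\ref{thm:forest}, we fix endpoints one at a time as in \cite{CDGHMM}. The new ingredient is a budget of size $\cO(\log d)$ at each vertex. Whenever a vertex has a chance of receiving an endpoint, its budget falls in expectation by a corresponding amount, and this decrease is caused by endpoints placed within distance two of it.

\section{A local lemma for adaptive processes}

Let $H$ be a graph on a finite set $I$, and write $N[i]$ for the closed neighbourhood of $i$ in $H$. For $S\subseteq I$ and $p\in[0,\infty)^I$, define
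\[
Z_S(p)=\sum_{\substack{J\subseteq S\\ J\text{ independent in }H}}(-1)^{|J|}\prod_{j\in J}p_j.
\]
Separating the sets that contain a given $i\in S$ shows that
\begin{equation}\label{eq:rec}
Z_S(p)=Z_{S\setminus\{i\}}(p)-p_iZ_{S\setminus N[i]}(p).
\end{equation}

\begin{definition}
A vector $p\in[0,\infty)^I$ is \emph{safe} if $Z_S(p)>0$ for all $S\subseteq I$.
\end{definition}

Since $Z_{\{i\}}(p)=1-p_i$, every coordinate of a safe vector is less than one.

\begin{lemma}\label{lem:local}
Suppose that $H$ has maximum degree at most $\Delta$, where $\Delta\ge1$.
\begin{enumerate}[(i)]
\item Every vector in $[0,1/(4\Delta)]^I$ is safe.
\item Let $p$ be safe, and let $p'$ be a random vector in $[0,\infty)^I$ taking finitely many values. Suppose that $\ev p'_i\le p_i$ for all $i$, and that $\{i:p'_i\ne p_i\}$ is a clique of $H$ in every outcome. Then $p'$ is safe with positive probability.
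\item If $p$ is safe and $0\le p'\le p$ coordinatewise, then $p'$ is safe.
\end{enumerate}
\end{lemma}

In (ii), different outcomes may change different cliques. We will need this in Section~\ref{sec:forests}.

\begin{proof}
For (i), we show by induction on $|S|$ that $Z_S\ge(1-\frac1{2\Delta})Z_{S\setminus\{i\}}>0$ for all $i\in S$. Deleting the neighbours of $i$ one by one and using the induction hypothesis gives
\[
Z_{S\setminus\{i\}}\ge\Bigl(1-\frac1{2\Delta}\Bigr)^{\Delta}Z_{S\setminus N[i]}\ge\frac12Z_{S\setminus N[i]}>0.
\]
By \eqref{eq:rec}, we get $Z_S\ge(1-2p_i)Z_{S\setminus\{i\}}$, which completes the induction.

For (ii), consider an outcome, and let $Q$ be the clique on which $p'$ differs from $p$. An independent set contains at most one element of $Q$, so
\begin{equation}\label{eq:linear}
Z_I(p')=Z_I(p)-\sum_{i\in I}(p'_i-p_i)Z_{I\setminus N[i]}(p).
\end{equation}
The numbers $Z_{I\setminus N[i]}(p)$ are positive and do not depend on the outcome. Hence $\ev Z_I(p')\ge Z_I(p)>0$, and we may fix an outcome of positive probability with $Z_I(p')>0$.

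Let $p(t)=(1-t)p+tp'$ for $0\le t\le1$. Identity \eqref{eq:linear} also applies to $p(t)$, so $Z_I(p(t))$ is affine in $t$ and positive on $[0,1]$. Suppose that $p'$ is not safe, and take the least $t$ for which $Z_S(p(t))=0$ for some $S$. At this point $Z_T(p(t))\ge0$ for every $T\subseteq I$. By \eqref{eq:rec}, adding an element to $T$ cannot increase $Z_T(p(t))$. Thus $Z_I(p(t))\le Z_S(p(t))=0$, a contradiction.

For (iii), lower the coordinates one at a time and apply (ii) to each of these deterministic steps.
\end{proof}

\section{The threshold for the online matching game}

Throughout this section, $0<\theta<1$ is fixed and $\rho=1-\sqrt{1-\theta}$. We begin with a quantitative version of the player's half of Theorem~\ref{thm:game}.

\begin{proposition}\label{prop:player}
Let $0<\eta<\rho$, and let $D$ and $d$ be positive integers with
\[
d\le\rho(\rho-\eta)D\qquad\text{and}\qquad e^{\eta^2(1-\rho)D/2}\ge4D^4.
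\]
Then the player wins the $\theta$-game on every $(D,d)$-board.
\end{proposition}

\begin{proof}
For $w\in W$ and $1\le i\le n+1$, set
\[
q_i(w)=1-\frac\rho d\,\bigl|N(w)\cap\{u_1,\dots,u_{i-1}\}\bigr|.
\]
These numbers lie in $[1-\rho,1]$, do not increase with $i$, and depend only on the board. One may think of $q_i(w)$ as the probability with which the player wants $w$ to survive until round $i$.

Let $\lambda=\eta(1-\rho)$. For $i\le k\le n$, define
\[
m_{i,k}(w)=1-\frac{q_k(w)}{q_i(w)}\bigl(1-e^{-\lambda/q_k(w)}\bigr)\in(0,1].
\]
If $R\subseteq W$ is the set of unmatched vertices just before round $i$, we associate with this position the vector $p\in[0,\infty)^n$ given by
\[
p_k=e^{\lambda(1-\eta)D}\prod_{w\in N(u_k)\cap R}m_{i,k}(w)\quad\text{for }k\ge i,
\qquad p_k=0\quad\text{for }k<i.
\]
Let $Q_i=\{k:N(u_k)\cap N(u_i)\ne\varnothing\}$, and let $H$ be the graph on $\{1,\dots,n\}$ formed by making each $Q_i$ a clique. Each $Q_i$ has at most $Dd$ elements, and each index lies in at most $Dd$ of these sets. So $H$ has maximum degree at most $D^4$. We show that the player can always move in such a way that $p$ stays safe.

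\emph{The initial position.} We have $q_1(w)=1$. Since $1-e^{-x}\ge x-x^2/2$ for $x\ge0$,
\[
m_{1,k}(w)\le1-\lambda+\frac{\lambda^2}{2(1-\rho)}\le e^{-\lambda(1-\eta/2)}.
\]
Therefore $p_k\le e^{-\lambda\eta D/2}\le1/(4D^4)$ for all $k$, and $p$ is safe by Lemma~\ref{lem:local}(i).

\emph{The available moves.} Suppose that $p$ is safe before round $i$, and let $A_i$ be any offer. As $m_{i,i}(w)=e^{-\lambda/q_i(w)}$, the inequality $p_i<1$ means that
\[
\sum_{w\in N(u_i)\cap R}\frac1{q_i(w)}>(1-\eta)D.
\]
The offer omits at most $(1-\theta)D=(1-\rho)^2D$ neighbours of $u_i$, each contributing at most $1/(1-\rho)$ to this sum. Hence
\begin{equation}\label{eq:available}
\sum_{w\in A_i\cap R}\frac1{q_i(w)}>(\rho-\eta)D\ge\frac d\rho.
\end{equation}
In particular, the player is not stuck.

\emph{Choosing a move.} Match $u_i$ to a random vertex $w\in A_i\cap R$, with probability $\pi(w)$ proportional to $1/q_i(w)$, and put $\pi(w)=0$ for all other vertices. Let $h(w)=1-q_{i+1}(w)/q_i(w)\ge0$. For $w\in N(u_i)$ we have $h(w)=\rho/(dq_i(w))$, so \eqref{eq:available} gives $\pi\le h$.

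Let $p'$ be the vector after this move. Fix $k>i$ and write $s(w)=1/m_{i+1,k}(w)-1\ge0$. The definitions give $1-m_{i,k}=(1-h)(1-m_{i+1,k})$, or equivalently $m_{i,k}=m_{i+1,k}(1+hs)$. With sums and products over $w\in N(u_k)\cap R$, we obtain
\begin{align*}
\ev p'_k&=e^{\lambda(1-\eta)D}\Bigl(\prod_w m_{i+1,k}(w)\Bigr)\Bigl(1+\sum_w\pi(w)s(w)\Bigr)\\
&\le e^{\lambda(1-\eta)D}\prod_w m_{i+1,k}(w)\bigl(1+h(w)s(w)\bigr)=p_k.
\end{align*}
For $k\le i$ we have $p'_k=0$. Moreover, $p'$ differs from $p$ only on the clique $Q_i$. By Lemma~\ref{lem:local}(ii), some legal move keeps the vector safe, and the player makes such a move.
\end{proof}

For $\theta=1/2$ and $\eta=1/4$, we have $\rho(\rho-\eta)>1/80$ and $\eta^2(1-\rho)/2>0.022$. Also $e^{0.022D}\ge4D^4$ for all $D\ge1400$. So the answer to Problem~\ref{prob:game} is positive with $c=1400$.

We now turn to the adversary. He will need to divide a set into groups, before he knows which of its vertices get matched, so that most groups contain nearly their share of matched vertices. The following standard consequence of pairwise independence does this while using each vertex only a bounded number of times.

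\begin{lemma}\label{lem:lines}
Let $s$ be a prime, let $1\le L\le s$, and let $\mathcal L$ consist of the $Ls$ lines of $\mathbb F_s^2$ in $L$ fixed directions. If $X\subseteq\mathbb F_s^2$ has size at least $\alpha s^2$ and $\delta>0$, then the proportion of lines in $\mathcal L$ with fewer than $(\alpha-\delta)s$ points of $X$ is at most $1/(L\delta^2)$.
\end{lemma}

\begin{proof}
Give $\mathbb F_s^2$ the uniform probability measure, and let $f=\one_X-|X|/s^2$. Let $f_j(x)$ be the average of $f$ on the line through $x$ in direction $j$. Then $\langle f,f_j\rangle=\|f_j\|^2$. The functions $f_j$ are pairwise orthogonal, because they have mean zero and any two non-parallel lines meet exactly once. Thus $\sum_j\|f_j\|^2\le\|f\|^2\le1$. The claim follows from Markov's inequality.
\end{proof}

Fix $\gamma>\rho^2$, and from now on let $d=\lceil\gamma D\rceil$.

\begin{definition}
A number $\alpha\ge0$ is \emph{forcible} if the following holds for every positive integer $K$, all sufficiently large $D$, and every integer $m\ge D^{3/2}$. There are a $(D,d)$-board and a set $T\subseteq W$ of $m$ vertices, each of degree at most $d-K$, such that the adversary can ensure that either the player gets stuck or at least $\alpha m$ vertices of $T$ are matched at the end.
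\end{definition}

Taking $U=\varnothing$ shows that $0$ is forcible. If a number greater than one is forcible, then the adversary wins on some board for all large $D$.

\begin{lemma}\label{lem:boost}
If $\alpha\in[0,\theta)$ is forcible, then so is every $\alpha'$ with
\[
0\le\alpha'<g(\alpha):=\frac{\gamma(1-\alpha)}{\theta-\alpha}.
\]
\end{lemma}

\begin{proof}
For $0<\delta<1$, put $\sigma=(1-\theta)/(1-\alpha+\delta)<1$. Choose $\delta$ so small that
\begin{equation}\label{eq:delta}
\frac{(1-\delta)^2\gamma}{1-(1-\delta)\sigma}>\alpha'.
\end{equation}
This is possible because the left side tends to $g(\alpha)$ as $\delta\to0$. Let $L=\lceil\delta^{-3}\rceil$.

Given $K$, let $D$ be large and let $m\ge D^{3/2}$. By the prime number theorem, there is a prime $s$ with $(1-\delta)\sigma D\le s\le\sigma D$. Put $t=D-s>0$. We have $s\ge L$ and $s^2\ge D^{3/2}$. Since $\alpha$ is forcible, there is a board $B_0$ with a set $T_0$ of $s^2$ vertices, each of degree at most $d-L$, on which the adversary can force matched density at least $\alpha$ or win. Identify $T_0$ with $\mathbb F_s^2$ and take lines $\mathcal L$ as in Lemma~\ref{lem:lines}.

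\emph{The board.} Take $r=\lfloor m(d-K)/(tLs)\rfloor$ disjoint copies of $B_0$, and add a new set $T$ of $m$ vertices to $W$. For each of the $M=rLs$ lines in these copies, add a new vertex to $U$ and join it to the $s$ points of the line. Also join it to $t$ vertices of $T$, using successive blocks of length $t$ in a cyclic order of $T$. These $t$ vertices are distinct because $t\le m$.

Each new vertex of $U$ has degree $D$. Each vertex in a copy of $T_0$ gains $L$ edges, and each vertex of $T$ has degree at most $\lceil Mt/m\rceil\le d-K$. So this is a $(D,d)$-board. The copies of $B_0$ are played one after another, and the new vertices of $U$ come last.

\emph{The strategy.} The adversary first follows his strategy on every copy of $B_0$. Assume that the player never gets stuck. Call a line \emph{good} if at least $(\alpha-\delta)s$ of its points are now matched. By Lemma~\ref{lem:lines}, at least $(1-\delta)M$ lines are good. For the vertex of $U$ belonging to a good line, the number of neighbours that are matched or lie in $T$ is at least
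\[
t+(\alpha-\delta)s=D-(1-\alpha+\delta)s\ge\theta D.
\]
The adversary offers $\lceil\theta D\rceil$ of these neighbours, which forces the player to use a new vertex of $T$. In the other rounds he makes arbitrary offers.

At least $(1-\delta)M$ vertices of $T$ end up matched. Since $m\ge D^{3/2}$ and $D$ is large,
\[
M\ge\frac{m(d-K)}t-Ls\ge(1-\delta)\frac{\gamma Dm}t\ge\frac{(1-\delta)\gamma m}{1-(1-\delta)\sigma}.
\]
By \eqref{eq:delta}, this gives $(1-\delta)M\ge\alpha'm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Part (a) follows from Proposition~\ref{prop:player} with $\eta=\min\{\eps,\rho/2\}$.

For (b), take $\gamma=\rho^2+\eps$. It suffices to treat $d=\lceil\gamma D\rceil$, since $d$ is only an upper bound on the degrees. For $0\le\alpha<\theta$, writing $y=1-\alpha$ gives
\[
\frac{\alpha(\theta-\alpha)}{1-\alpha}=2-\theta-y-\frac{1-\theta}y\le2-\theta-2\sqrt{1-\theta}=\rho^2<\gamma.
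\]
Hence $g(\alpha)>\alpha$ throughout $[0,\theta)$. Let $\alpha^*$ be the supremum of the forcible numbers in $[0,\theta)$. If $\alpha^*<\theta$, then by continuity some forcible $\alpha\le\alpha^*$ has $g(\alpha)>\alpha^*$, and Lemma~\ref{lem:boost} contradicts the choice of $\alpha^*$. So $\alpha^*=\theta$. Since $g(\alpha)\to\infty$ as $\alpha\to\theta$, one more application of Lemma~\ref{lem:boost} shows that $2$ is forcible. Thus the adversary wins.
\end{proof}

\section{Spreading the endpoints of a minimum linear forest}\label{sec:forests}

Let $G$ be a $d$-regular graph with $d\ge2$. We first recall the framework of \cite[Section~2]{CDGHMM}, which extends the rotations of P\'osa \cite{Posa}.

Let $F$ be a minimum linear forest of $G$, and let $\End(F)$ be its multiset of endpoints. A \emph{rotation} from an endpoint $v$ with pivot $u\in N_G(v)$ replaces an edge $uw$ of $F$ by $uv$, in such a way that the result is a linear forest. It moves an endpoint from $v$ to $w$, where $w=v$ is allowed. If $u$ has two neighbours in $F$, then at least one of them can serve as $w$.

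A \emph{state} is a pair $(F,X)$, where $X\subseteq\End(F)$ is a multiset of \emph{fixed} endpoints. The other endpoints are \emph{free}. Let $\cF(F,X)$ be the family of forests reachable from $F$ by rotations from free endpoints. Let $C=C(F,X)$ be the set of vertices that carry a free endpoint in some member of this family, and let $B=N_G(C)\setminus C$.

To \emph{fix} a vertex $v\in C$ means to choose $F'\in\cF(F,X)$ with a free endpoint at $v$ and to pass to the state $(F',X')$, where $X'$ is $X$ with one more copy of $v$. We use primes for quantities in the new state. Clearly $C'\subseteq C$. We need two facts, which are Lemma~2.4 and the claim established in the proof of Lemma~2.5 of \cite{CDGHMM}.
\begin{enumerate}[(F1)]
\item Every vertex of $B$ has one or two $F$-neighbours in $C$, and this number is the same for all forests in $\cF(F,X)$. We denote the two resulting classes by $B_1$ and $B_2$.
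\item If $u\in B_1$ and we fix a vertex of $N_G(u)\cap C$, then $N_G(u)\cap C'=\varnothing$.
\end{enumerate}
Define
\[
Y=\{u\in C:|N_G(u)\cap C|\ge d/4\}.
\]
The next lemma refines the double count of \cite[Lemma~2.6]{CDGHMM}.

\begin{lemma}\label{lem:dichotomy}
If there is a free endpoint, then either some $u\in B_1$ has at least $d/2$ neighbours in $C$, or $Y\ne\varnothing$.
\end{lemma}

\begin{proof}
Let $C_j$ be the set of vertices of $C$ with exactly $j$ $F$-neighbours in $B$. We claim that $C_2$ is independent in $G$. Suppose that $x,x'\in C_2$ are adjacent. Take a sequence of rotations that brings a free endpoint to $x$, and consider the first rotation that changes an edge at $x$ or $x'$. Say that it replaces $uw$ by $uv$, so that $v,w\in C$. Before this rotation, both $x$ and $x'$ still have two forest neighbours in $B$. Neither can be $v$, which is an endpoint, and neither can be $u$, which has the forest neighbour $w\in C$. So, by symmetry, we may assume that $w=x$. Now $x$ is a free endpoint, while the edges at $x'$ are unchanged. A rotation from $x$ with pivot $x'$ produces a free endpoint in $B$, a contradiction.

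Suppose that every vertex of $B_1$ has fewer than $d/2$ neighbours in $C$. By (F1), and by counting the edges of $F$ between $B$ and $C$ from both sides,
\[
e_G(C,B)\le\frac d2\bigl(|B_1|+2|B_2|\bigr)=\frac d2\bigl(|C_1|+2|C_2|\bigr).
\]
Consequently $2e(G[C])=d|C|-e_G(C,B)\ge\frac d2|C_0\cup C_1|$. The set $C_0\cup C_1$ is non-empty, since it contains a free endpoint, and by the claim it meets every edge of $G[C]$. So one of its vertices has at least $d/4$ neighbours in $C$.
\end{proof}

We now define the budgets. A vertex $u\in C$ is adjacent to at most one fixed endpoint, counted with multiplicity. Indeed, in a forest where $u$ is a free endpoint, minimality forces every endpoint adjacent to $u$ to be the other end of the path of $u$. Put
\[
\ell(u)=2-|X\cap N_G(u)|\in\{1,2\}\quad\text{for }u\in Y,\qquad \ell(u)=0\quad\text{for }u\notin Y.
\]
Here and below, intersections with $X$ are counted with multiplicity. The \emph{budget} of a vertex $x$ is
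\[
b(x)=\one_C(x)+\sum_{j=1}^{a(x)}\frac1j,\qquad\text{where}\quad a(x)=\sum_{u\in N_G(x)}\ell(u).
\]
Since $a(x)\le2d$, we have $0\le b(x)\le2+\log(2d)$. When we fix a vertex $v$, we have $Y'\subseteq Y$, so $\ell'\le\ell$ and $b'\le b$. Moreover,
\begin{equation}\label{eq:life}
\ell'(u)\le\ell(u)-1\quad\text{for all }u\in N_G(v)\cap Y.
\end{equation}

\begin{lemma}\label{lem:budget}
If there is a free endpoint, then there are a non-empty set $S\subseteq C$ and functions $\delta_v\colon V(G)\to[0,1]$ for $v\in S$ with the following properties.
\begin{enumerate}[(i)]
\item The function $\delta_v$ vanishes at all vertices at distance more than two from $v$.
\item After fixing $v\in S$, we have $b'\le b-\delta_v$.
\item For every $x\in S$, we have $\sum_{v\in S}\delta_v(x)\ge d/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
If some $u\in B_1$ has at least $d/2$ neighbours in $C$, take $S=N_G(u)\cap C$ and $\delta_v=\one_S$. Then (i) and (iii) are immediate, and (ii) follows from (F2).

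Otherwise $Y\ne\varnothing$ by Lemma~\ref{lem:dichotomy}. Let $S$ be the set of vertices of $C$ that have a neighbour in $Y$. For $v,x\in S$, put
\[
\delta_v(x)=\frac{|N_G(v)\cap N_G(x)\cap Y|}{2|N_G(x)\cap Y|},
\]
and let $\delta_v$ vanish outside $S$. This satisfies (i). By \eqref{eq:life}, fixing $v$ lowers $a(x)$ by at least $|N_G(v)\cap N_G(x)\cap Y|$. Each term that disappears from the sum defining $b(x)$ is at least $1/a(x)\ge1/(2|N_G(x)\cap Y|)$, which proves (ii). Finally, $N_G(u)\cap C\subseteq S$ for every $u\in Y$. Thus, for $x\in S$,
\[
\sum_{v\in S}\delta_v(x)=\frac1{2|N_G(x)\cap Y|}\sum_{u\in N_G(x)\cap Y}|N_G(u)\cap C|\ge\frac d8.\qedhere
\]
\end{proof}

The set $S$ may be spread over the whole graph, and fixing a vertex may change $C$ arbitrarily far away. Parts (ii) and (iii) of Lemma~\ref{lem:local} allow for these two effects.

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
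Let $H$ join two distinct vertices of $G$ whenever their distance is at most six. Its maximum degree is at most $\Delta=2d^6$. For a state $(F,X)$ and $z\in V(G)$, define
\[
p_z=\frac1{16e^2d^7}\Bigl(\frac{17}{16}\Bigr)^{|X\cap N_G(z)|}\exp\Bigl(\frac1d\sum_{x\in N_G(z)}b(x)\Bigr).
\]
Start from any minimum linear forest with $X=\varnothing$. Then $p_z\le1/(8d^6)=1/(4\Delta)$ for all $z$, so $p$ is safe.

Suppose that $p$ is safe and a free endpoint remains. Apply Lemma~\ref{lem:budget} and choose $v\in S$ uniformly at random. Let $I_z$ be the indicator of $v\in N_G(z)$, and set
\[
y_z=\frac1d\sum_{x\in N_G(z)}\delta_v(x)\in[0,1],\qquad
\widetilde p_z=p_z\Bigl(1+\frac{I_z}{16}\Bigr)e^{-y_z}.
\]
By Lemma~\ref{lem:budget}(iii),
\[
\ev y_z\ge\frac{|N_G(z)\cap S|}{8|S|}=\frac{\ev I_z}8.
\]
Since $e^{-y}\le1-y/2$ on $[0,1]$, it follows that
\[
\ev\widetilde p_z\le p_z\Bigl(1+\frac{\ev I_z}{16}-\frac{\ev y_z}2\Bigr)\le p_z.
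\]
By Lemma~\ref{lem:budget}(i), the vectors $\widetilde p$ and $p$ differ only at vertices within distance three of $v$, and these form a clique of $H$. Lemma~\ref{lem:local}(ii) therefore gives a choice of $v$ for which $\widetilde p$ is safe. Fix this vertex. The vector $p'$ of the new state satisfies $p'\le\widetilde p$ by Lemma~\ref{lem:budget}(ii), so it is safe by Lemma~\ref{lem:local}(iii).

Rotations preserve the number of paths, so we eventually reach a minimum linear forest $F$ with $X=\End(F)$ and a safe vector $p$. For each vertex $z$, the inequalities $p_z<1$ and $b\ge0$ give
\[
|\End(F)\cap N_G(z)|<\frac{\log(16e^2d^7)}{\log(17/16)}\le17(7\log d+5)\le120\log d+85.\qedhere
\]
\end{proof}

\section{Open problems}

The logarithm in Theorem~\ref{thm:forest} enters twice, through the harmonic budgets and through the degree of the dependency graph. We know of no example in which it is needed.

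\begin{problem}
Is there a constant $K$ such that every regular graph has a minimum linear forest with at most $K$ endpoints in each neighbourhood?
\end{problem}

For fixed $\theta$, Proposition~\ref{prop:player} shows that the player wins whenever $d\le\rho^2D-K_\theta\sqrt{D\log D}$ and $D$ is large, for a suitable constant $K_\theta$. Our construction for the adversary matches only the leading term.

\begin{problem}
Let $d_\theta(D)$ be the largest $d$ for which the player wins the $\theta$-game on every $(D,d)$-board. What is the order of magnitude of $\rho^2D-d_\theta(D)$?
\end{problem}

\end{document}
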